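# A short proof of local well-posedness for vortex sheets in incompressible elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Zhang proved that stable vortex sheets in three-dimensional incompressible elastodynamics are locally well posed in $H^s$ for integers $s\ge3$. We give a short, self-contained proof of the full theorem. Evolving the fields modulo gradients reduces the problem to a wave equation on $\mathbb T^2$ and a symmetric hyperbolic system on $\mathbb T^3$, with no boundary conditions. The one cancellation needed in the pressure follows from a reflection across the interface. The proof uses no paradifferential calculus, Dirichlet–Neumann operators or div–curl theory.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $\Omega=\mathbb T^2\times(-1,1)$. We call $\{x_3=\pm1\}$ the walls. For $f:\mathbb T^2\to(-1,1)$ put
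$$\Omega_f^\pm=\{x\in\Omega:\pm(x_3-f(x'))>0\},\qquad N=(-\nabla f,1).$$
We write $\underline v(x')=v(x',f(x'))$ for a trace and $[v]=\underline v^+-\underline v^-$ for a jump. The components of a vector are $v^k$, and $v'=(v^1,v^2)$.

The density is a constant $\rho^\pm$ in $\Omega_f^\pm$. After rescaling the pressure, $\rho^++\rho^-=1$. In each phase the unknown is a column of vector fields $U=(u,F_1,\dots,F_m)$. Elastodynamics is the case $m=3$, and ideal magnetohydrodynamics (MHD) is the case $m=1$. Operations on vector fields act on each entry of the column, and $\mathbf e=(1,0,\dots,0)\in\mathbb R^{1+m}$. The equations in $\Omega^\pm_{f(t)}$ are
$$\partial_tu+u\cdot\nabla u-\sum_jF_j\cdot\nabla F_j+\rho^{-1}\nabla p=0,\qquad \partial_tF_j+u\cdot\nabla F_j-F_j\cdot\nabla u=0. \tag{1}$$
They are supplemented by $[p]=0$ and, with $\theta=\partial_tf$, by the constraints
$$\operatorname{div}U^\pm=0\ \text{ in }\Omega_f^\pm,\qquad \underline U^\pm\cdot N=\theta\,\mathbf e,\qquad U^3=0\ \text{ on the walls}. \tag{2}$$
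Using the traces on the interface, define
$$w=\sum_\pm\rho^\pm u'^{\pm},\qquad a=\sum_\pm\rho^\pm\sum_jF_j'^{\pm}\otimes F_j'^{\pm}-\rho^+\rho^-[u']\otimes[u']. \tag{3}$$

A *solution* on $[0,T]$ is a triple $(f,U,p)$ satisfying (1) and (2) with $\theta=\partial_tf$, such that
$$f\text{ is Lipschitz},\qquad f\in L^\infty_tH^{s+1/2}(\mathbb T^2),\qquad U^\pm\in L^\infty_tH^s(\Omega^\pm_{f(t)}), \tag{4}$$
and $p\in L^1_tH^1(\Omega)$. The last condition includes $[p]=0$.

**Theorem 1** (Li–Wang–Zhang [1]). *Let $s\ge3$ be an integer and $\rho^\pm>0$. Let $f_{\rm in}\in H^{s+1/2}(\mathbb T^2)$ and $U^\pm_{\rm in}\in H^s(\Omega^\pm_{f_{\rm in}})$ have norms at most $M_0$ and satisfy (2) for some function $\theta_{\rm in}$. Assume that, for some $c_0>0$,*
$$|f_{\rm in}|\le1-2c_0,\qquad a_{\rm in}\ge2c_0I.$$
*Then there is $T=T(s,m,\rho^\pm,c_0,M_0)>0$ such that a solution with these data exists on $[0,T]$. It is unique, up to adding a function of $t$ to $p$. It satisfies $|f|\le1-c_0$ and $a\ge c_0I$.*

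The one-phase theorem of [1] follows from the same proof; see Section 7.

The stability function $\Lambda$ of [1] is the minimum over $\mathbb T^2$ of the lowest eigenvalue of $a$. The introduction of the arXiv version of [1] has a stray factor $\frac12$ in the definition of $[u]$. The proof there (Section 4.1) uses the full jump, as we do. With the extra factor, the hypothesis would admit planar sheets whose linear modes grow at a rate proportional to their frequency.

### 1.2. Previous proofs

For MHD, Coulombel, Morando, Secchi and Trebeschi [3] proved a priori estimates under a stronger stability condition. Sun, Wang and Zhang [2] then proved Theorem 1 for $m=1$ and equal densities. They found that $f$ solves a wave equation, which is hyperbolic when $a>0$. Li, Wang and Zhang [1] adapted this method to elastodynamics.

That proof couples the wave equation to vorticity equations on the moving domains and to ODEs for the averages of the fields on the walls. It takes three substantial ingredients from [2]:

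- estimates for Dirichlet–Neumann operators, proved by paralinearization;
- a solvability theory for div–curl systems on Sobolev-class domains;
- the proof that the reformulated system implies the original one.

Liu and Xin [4] later treated MHD interfaces that need not be graphs, with fields in $H^{3k/2}$, $k\ge3$. They use an evolution equation for the mean curvature, again with Dirichlet–Neumann operators, vorticity equations and div–curl systems. The works [5, 6, 7] concern one-phase problems. To my knowledge, the proof in [1, 2] was the simplest one available for Theorem 1.

### 1.3. What is new

The contribution of this paper is the proof. The pressure lies only in $H^s$, so it appears to cost one derivative in the bulk and one on the interface. We remove each loss by an elementary device.

**In the bulk**, we evolve unconstrained fields $W^\pm$ on a fixed three-dimensional torus. They agree with $U^\pm$ modulo gradients in $\Omega_f^\pm$. Their equation (14) contains no pressure. Its source loses no derivative because $\operatorname{curl}(b\nabla v)=\nabla b\times\nabla v$. We recover $U$ from scalar Neumann problems. This removes the linear existence theory on moving domains, the div–curl systems with their compatibility conditions, and the wall ODEs. Returning to (1) then takes a few lines.

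**On the interface**, we compare $p^+$ with the reflection of $p^-$ and show that their difference gains a derivative (Lemma 5). This replaces the paralinearization by two applications of ordinary elliptic regularity.

In addition, a small calculus (Lemma 3) gives each bound together with its difference estimate, so the contraction needs no separate analysis of the nonlinear terms.

Several ideas are borrowed. The wave equation and its energy come from [2]. The pressure cancellation is known in terms of Dirichlet–Neumann operators [2, 8]. Evolving a velocity modulo gradients is the idea of the impulse formulation of Kuz'min and Oseledets [9, 10]. The gain of a derivative in a projected quadratic term is familiar from Ebin and Marsden [11]. The iteration is Kato's [12].

### 1.4. Standard tools

We write $\|\cdot\|_k$ for the $H^k$ norm and $\langle D\rangle=(1-\Delta)^{1/2}$. Constants may depend on $s,m,\rho^\pm,c_0,M_0$. We use the Lax–Milgram lemma and the Sobolev embedding, trace and extension theorems on flat slabs and tori. We also use the solvability of linear symmetric hyperbolic systems and wave equations with smooth coefficients on a torus (see [13]). In dimension $d$,
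$$H^k\cdot H^l\subset H^n\qquad\text{if }0\le n\le\min(k,l)\text{ and }k+l-n>d/2. \tag{5}$$
On $\mathbb T^d$,
$$\|[\langle D\rangle^\sigma,b]v\|_0\le C\|b\|_r\|v\|_{\sigma-1}\qquad\text{if }r>d/2+1\text{ and }1\le\sigma\le r. \tag{6}$$
Estimate (6) follows from (5) and $|\langle\xi\rangle^\sigma-\langle\zeta\rangle^\sigma|\le C|\xi-\zeta|(\langle\xi\rangle^{\sigma-1}+\langle\zeta\rangle^{\sigma-1})$.

A *gradient* always means the gradient of a single-valued function.

## 2. Equations for the pressure and the interface

Define symmetric matrices, acting on the column index, by
$$A^k=A^k(U)=\begin{pmatrix}u^k&-(F^k)^{\mathsf T}\\-F^k&u^kI_m\end{pmatrix},\qquad F^k=(F_1^k,\dots,F_m^k)^{\mathsf T}.$$
Repeated indices are summed. With $\mathcal D=\partial_t+A^k\partial_k$, system (1) reads $\mathcal DU+\rho^{-1}\nabla p\,\mathbf e=0$. Put
$$M=u\cdot\nabla u-\sum_jF_j\cdot\nabla F_j,\qquad Q=\operatorname{tr}(\nabla u)^2-\sum_j\operatorname{tr}(\nabla F_j)^2.$$
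Thus $M$ is the first entry of $A^k\partial_kU$. The constraints (2) give
$$\underline A^kN^k=\theta I,\qquad A^3=0\text{ and }M^3=0\text{ on the walls},\qquad \operatorname{div}(A^k\partial_kU)=Q\,\mathbf e. \tag{7}$$

The next lemma does not assume (1).

**Lemma 2.** *Let $(f,U)$ satisfy (4), and (2) with $\theta=\partial_tf$.*

*(i) If $\partial_tu^\pm\in L^1_tL^2$, then for almost every $t$ and all $\varphi\in H^1(\Omega)$,*
$$\sum_\pm\int_{\Omega_f^\pm}\partial_tu^\pm\cdot\nabla\varphi=-\int_{\mathbb T^2}\operatorname{div}(\theta[u'])\,\underline\varphi .$$

*(ii) If $\partial_tU^\pm\in L^\infty_tH^{s-1}$, then $\operatorname{div}\mathcal DU=Q\mathbf e$, and $(\mathcal DU)^3=0$ on the walls. On the interface, $(\mathcal DU)^\pm\cdot N=(\Box^\pm f)\mathbf e$, where*
$$\Box^\pm=\partial_t^2+2u'^\pm\cdot\nabla\partial_t+\Big(u'\otimes u'-\sum_jF'_j\otimes F'_j\Big)^\pm:\nabla^2 .$$

*Proof.* (i) By density, take $\varphi$ smooth. By (2), $\int_\Omega u\cdot\nabla\varphi=0$. Differentiating in $t$ shows that the left side of (i) equals $\int_{\mathbb T^2}\theta[u]\cdot\underline{\nabla\varphi}$. Since $[u]\cdot N=0$, we have $[u]\cdot\underline{\nabla\varphi}=[u']\cdot\nabla\underline\varphi$. Now integrate by parts.

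(ii) The first two claims follow from (2) and (7). The derivatives $\nabla_{t,x}U$ are Hölder continuous in $x$, uniformly in $t$, so the chain rule applies to traces. With $i,l\in\{1,2\}$, the first identity of (7) gives $\underline{\mathcal DU}=(\partial_t+\underline A^i\partial_i)\underline U$. Applying $\partial_t+\underline A^i\partial_i$ to $\underline U\cdot N=f_t\mathbf e$ yields
$$\underline{\mathcal DU}\cdot N=f_{tt}\mathbf e+(\underline A^i\mathbf e+\underline U^i)\,\partial_if_t+\underline A^i\underline U^l\,\partial_i\partial_lf .$$
The first entry is $\Box^\pm f$. The others are $(u^iF_j^l-F_j^iu^l)\partial_i\partial_lf=0$. ∎

By (i), the pressure of any solution satisfies
$$\int_\Omega(\rho^{-1}\nabla p+M)\cdot\nabla\varphi=\int_{\mathbb T^2}\operatorname{div}(\theta[u'])\,\underline\varphi\qquad\text{for all }\varphi\in H^1(\Omega). \tag{8}$$
When (ii) applies to a solution, it gives $\rho^\pm\Box^\pm f=-N\cdot\underline{\nabla p}^\pm$. Adding the two equations gives $\Box f=g$, where
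$$\Box=\sum_\pm\rho^\pm\Box^\pm=\partial_t^2+2w\cdot\nabla\partial_t+(w\otimes w-a):\nabla^2,\qquad g=-N\cdot(\underline{\nabla p}^++\underline{\nabla p}^-). \tag{9}$$

## 3. Estimates at a fixed time

### 3.1. A chart orthogonal to the interface

Regard $\Omega$ as a subset of $\mathbb T^3:=\mathbb T^2\times(\mathbb R/4\mathbb Z)$. Put $S^\pm=\{0<\pm y_3<1\}$ and $\Sigma=\{y_3=0\}$.

Let $f_*$ be a Fourier truncation of $f_{\rm in}$ with $|f_*|\le1-c_0$. Then $\|f_*\|_{C^2}\le CM_0$, whatever the truncation frequency. Choose $\chi,\eta\in C_c^\infty(-1,1)$ with
$$0\le\chi\le1,\qquad\chi=1\text{ near }0,\qquad|\chi'|\le1+c_0,$$
$$\eta(0)=0,\qquad\eta'(0)=1,\qquad|\eta|\le\varepsilon,\qquad-\varepsilon\le\eta'\le1.$$
Define
$$\Phi_*(y)=y+\big(-\eta(y_3)\nabla f_*,\ \chi(y_3)f_*\big),$$
$$\Phi_f(y)=\Phi_*(y)+\chi(y_3)\,e^{-y_3^2\langle D_{y'}\rangle^2}\big(-y_3\nabla(f-f_*),\ f-f_*\big).$$
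Then
$$\det D\Phi_*=1+\chi'f_*+\chi\eta'|\nabla f_*|^2+O(\varepsilon)\ge c_0^2-C\varepsilon.$$
By Plancherel's theorem, $\|\Phi_{f_1}-\Phi_{f_2}\|_k\le C\|f_1-f_2\|_{k-1/2}$ for $k=s,s+1$. Since $H^s(\mathbb T^3)\subset C^1$, we can fix $\varepsilon,\delta>0$, independently of the truncation frequency, so that
$$\det D\Phi_f\ge c_0^2/2\qquad\text{whenever }\|f-f_*\|_{s-1/2}\le\delta.$$
Now fix the truncation frequency, in terms of $M_0,c_0,\delta$, so that $\|f_{\rm in}-f_*\|_{s-1/2}\le\delta/4$.

For $f$ in this $\delta$-ball, $\Phi=\Phi_f$ is a local diffeomorphism of $\mathbb T^3$ homotopic to the identity. It is therefore a covering of degree one, that is, a diffeomorphism. It is the identity outside $\Omega$ and near the walls, and
$$\Phi(y',0)=(y',f(y')),\qquad\partial_3\Phi(y',0)=N. \tag{10}$$
Hence $\Phi(S^\pm)=\Omega_f^\pm$. Put
$$J=\det D\Phi,\qquad K=(D\Phi)^{-\mathsf T},\qquad G=JK^{\mathsf T}K.$$
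Then $(\nabla v)\circ\Phi=K\nabla(v\circ\Phi)$ and $J(\Delta v)\circ\Phi=\operatorname{div}(G\nabla(v\circ\Phi))$. By (10), $\partial_3\Phi$ is orthogonal to $\partial_1\Phi$ and $\partial_2\Phi$ on $\Sigma$. Therefore
$$G^{13}=G^{23}=0\text{ on }\Sigma,\qquad G=I\text{ near the walls}. \tag{11}$$

### 3.2. Bounds and differences together

A *state* is a triple $Z=(f,\theta,W)$, where $\theta$ has mean zero and $W=(W^+,W^-)$ is a pair of columns of $1+m$ vector fields on $\mathbb T^3$. Let $X^r$ be the space of states with norm
$$\|Z\|_{X^r}=\|f\|_{r+1/2}+\|\theta\|_{r-1/2}+\|W\|_r,$$
and let $\mathcal O=\{Z\in X^s:\|f-f_*\|_{s-1/2}\le\delta\}$.

Let $q=q(Z)$ be a function on a fixed slab or torus, depending on $Z\in\mathcal O$. For $k\ge1$ we write $q\in\mathcal H^k$ if, for every $R$,
$$\|q(Z_1)\|_k\le C_R,\qquad\|q(Z_1)-q(Z_2)\|_{k-1}\le C_R\|Z_1-Z_2\|_{X^{s-1}}$$
whenever $Z_1,Z_2\in\mathcal O$ have $X^s$ norm at most $R$.

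For example, $W\in\mathcal H^s$, $\theta\in\mathcal H^{s-1/2}$ and $\Phi-\mathrm{id}\in\mathcal H^{s+1}$. For $k\ge2$, derivatives map $\mathcal H^k$ to $\mathcal H^{k-1}$, and traces on $\Sigma$ map it to $\mathcal H^{k-1/2}$.

Let $\mathbb P=I-\nabla\Delta^{-1}\operatorname{div}$ be the Leray projection on $\mathbb T^3$.

**Lemma 3.**

*(a) In dimension $d$, $\mathcal H^k\cdot\mathcal H^l\subset\mathcal H^l$ if $1\le l\le k$ and $k>d/2$. Moreover $J,K,G\in\mathcal H^s$.*

*(b) Composition with $\Phi^{\pm1}$ is bounded in $H^k$ for integers $0\le k\le s$, uniformly on bounded subsets of $\mathcal O$. This holds on $\mathbb T^3$ and between $S^\pm$ and $\Omega_f^\pm$. If $q\in\mathcal H^s(\mathbb T^3)$, then $q\circ\Phi^{\pm1}\in\mathcal H^s$.*

*(c) On $\mathbb T^3$, $\|\mathbb P(b\nabla v)\|_s\le C\|b\|_s\|v\|_s$. If $b,v\in\mathcal H^s$, then $\mathbb P(b\nabla v)\in\mathcal H^s$.*

*Proof.* Subscripts $1,2$ denote values at $Z_1,Z_2$.

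(a) By (5), $H^k\cdot H^l\subset H^l$, and both $H^{k-1}\cdot H^l$ and $H^k\cdot H^{l-1}$ lie in $H^{l-1}$. This proves the product rule. Since $J\ge c_0^2/2$, the function $1/J$ is bounded in $H^s$. The identity $1/J_1-1/J_2=(J_2-J_1)/(J_1J_2)$ gives $1/J\in\mathcal H^s$. Finally, $K$ and $G$ are polynomials in $D\Phi$ and $1/J$.

(b) Boundedness follows by induction on $k$ from (5) and the formulas
$$\nabla(v\circ\Phi)=(D\Phi)^{\mathsf T}(\nabla v)\circ\Phi,\qquad\nabla(v\circ\Phi^{-1})=(K\nabla v)\circ\Phi^{-1}.$$
Since $\Phi_f$ is affine in $f$,
$$v\circ\Phi_1-v\circ\Phi_2=(\Phi_1-\Phi_2)\cdot\int_0^1(\nabla v)\circ\Phi_{\tau f_1+(1-\tau)f_2}\,d\tau .$$
The $H^{s-1}$ norm of this is at most $C_R\|v\|_s\|Z_1-Z_2\|_{X^{s-1}}$, which handles $q\circ\Phi$. For $v=q\circ\Phi^{-1}$, use
$$(v_1-v_2)\circ\Phi_1=(q_1-q_2)-(v_2\circ\Phi_1-v_2\circ\Phi_2).$$

(c) Fourier series give $\|\mathbb PY\|_k\le C(\|Y\|_0+\|\operatorname{curl}Y\|_{k-1})$. For $Y=b\nabla v$ we have $\operatorname{curl}Y=\nabla b\times\nabla v$. Both claims follow, because $H^{s-1}$ and $\mathcal H^{s-1}$ are algebras. ∎

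### 3.3. Elliptic regularity

Let $\mathcal V$ be one of the spaces
$$\Big\{\varphi\in H^1(S^\pm):\int_\Sigma\varphi=0\Big\},\quad\{\varphi\in H^1(S^\pm):\varphi|_\Sigma=0\},\quad H^1_0(S^+),\quad\Big\{\varphi\in H^1(\Omega):\int_\Sigma\varphi=0\Big\}.$$
Let $S$ be the underlying slab. In the last case let $S=S^+\cup S^-$, so that norms on $S$ are taken separately on the two sides. Each $\mathcal V$ contains $C_c^\infty(S)$, is invariant under horizontal translations, and satisfies Poincaré's inequality.

**Lemma 4.** *Let $\gamma\in\mathcal H^s(S)$ be a symmetric matrix, uniformly positive definite on bounded subsets of $\mathcal O$. Let $k\in\{s-1,s\}$, $Y\in\mathcal H^k(S)$, $h\in\mathcal H^{k-1}(S)$ and $b\in\mathcal H^{k-1/2}(\Sigma)$. Then the unique $v\in\mathcal V$ with*
$$\int_S\gamma\nabla v\cdot\nabla\varphi=\int_S(Y\cdot\nabla\varphi+h\varphi)+\int_\Sigma b\varphi\qquad\text{for all }\varphi\in\mathcal V$$
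*belongs to $\mathcal H^{k+1}(S)$.*

*Proof.* We show by the usual difference quotient argument that, for all integers $0\le k\le s$,
$$\|v\|_{k+1}\le C_R\big(\|Y\|_k+\|h\|_{k-1}+\|b\|_{k-1/2}\big). \tag{12}$$
Here $\|h\|_{-1}$ is the norm in the dual of $H^1(S)$. The case $k=0$ is the Lax–Milgram lemma.

Assume (12) for $k-1$. A horizontal difference quotient $d_\tau v$ in the direction $e_i$ solves the same problem with data
$$d_\tau Y-(d_\tau\gamma)\nabla v(\cdot+\tau e_i),\qquad d_\tau h,\qquad d_\tau b.$$
Since $H^{s-1}\cdot H^{k-1}\subset H^{k-1}$, the induction hypothesis bounds $\partial_1v$ and $\partial_2v$ in $H^k$. The equation $\operatorname{div}(\gamma\nabla v)=\operatorname{div}Y-h$ then bounds $\partial_3(\gamma^{33}\partial_3v)$ in $H^{k-1}$. Thus $\gamma^{33}\partial_3v$, and hence $\partial_3v$, is bounded in $H^k$. This proves (12).

The difference $v_1-v_2$ solves the problem with matrix $\gamma_1$ and data
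$$Y_1-Y_2-(\gamma_1-\gamma_2)\nabla v_2,\qquad h_1-h_2,\qquad b_1-b_2.$$
Apply (12) with $k-1$ in place of $k$. ∎

### 3.4. The reflection lemma

**Lemma 5.** *Let $P^\pm\in\mathcal H^s(S^\pm)$ satisfy $P^+=P^-$ on $\Sigma$ and $\partial_3P^\pm=0$ on the walls. Suppose that $h^\pm=\operatorname{div}(G\nabla P^\pm)\in\mathcal H^{s-1}(S^\pm)$. Then*
$$(\partial_3P^++\partial_3P^-)|_\Sigma\in\mathcal H^{s-1/2}.$$

*Proof.* Let $\iota=\operatorname{diag}(1,1,-1)$. On $S^+$ define
$$\check P=P^-\circ\iota,\qquad\check h=h^-\circ\iota,\qquad\check G=\iota\,(G\circ\iota)\,\iota,\qquad\mathcal L=\operatorname{div}(\check G\nabla\,\cdot\,).$$
Then $\mathcal L\check P=\check h$. By (11), $G-\check G$ vanishes on $\partial S^+$.

We first show that $Y=(G-\check G)\nabla\check P$ lies in $\mathcal H^s$. Let $\beta\in\mathcal H^s$ be an entry of $G-\check G$, and let $q=\partial_i\check P\in\mathcal H^{s-1}$ with $1\le i\le3$. Lemma 3(a) gives
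$$\mathcal Lq=\partial_i\check h-\operatorname{div}\big((\partial_i\check G)\nabla\check P\big)\in\mathcal H^{s-2},$$
$$\mathcal L(\beta q)=\beta\,\mathcal Lq+2\check G\nabla\beta\cdot\nabla q+q\,\mathcal L\beta\in\mathcal H^{s-2}.$$
Since $\beta q\in H_0^1(S^+)$, Lemma 4 with $k=s-1$ gives $\beta q\in\mathcal H^s$. So $Y\in\mathcal H^s$.

Now $v=P^+-\check P$ vanishes on $\Sigma$. The vector field
$$G\nabla v+Y=G\nabla P^+-\check G\nabla\check P$$
is tangent to the top wall and has divergence $h^+-\check h\in\mathcal H^{s-1}$. Lemma 4, with $k=s$ and test functions vanishing on $\Sigma$, gives $v\in\mathcal H^{s+1}$. Finally, $\partial_3v=\partial_3P^++\partial_3P^-$ on $\Sigma$. ∎

### 3.5. The fields attached to a state

Fix linear extension operators $E^\pm:H^k(S^\pm)\to H^k(\mathbb T^3)$, bounded for $k=s-1,s$. To a state $Z\in\mathcal O$ we attach the following objects.

- $U^\pm$ is the field on $\Omega_f^\pm$ that satisfies (2) and differs from $W^\pm$ by a gradient.
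- $\tilde U^\pm=\big(E^\pm(U^\pm\circ\Phi)\big)\circ\Phi^{-1}$ is its extension to $\mathbb T^3$. From now on $A^k=A^k(\tilde U^\pm)$.
- $p$ is the solution of (8) with $\int_{\mathbb T^2}\underline p=0$.
- $w$, $a$, $\Box$ and $g$ are given by (3) and (9).

All of these depend on $W$ only through $U$. For each sign we also define
$$B=\mathbb P\big(A^k\,\nabla(W^k-\tilde U^k)\big). \tag{13}$$
Entry by entry, $B_\alpha=\sum_{k,\beta}\mathbb P\big(A^k_{\alpha\beta}\nabla(W_\beta^k-\tilde U^k_\beta)\big)$ for $0\le\alpha\le m$.

**Proposition 6.** *These objects are well defined, and*
$$\tilde U,\ B\in\mathcal H^s(\mathbb T^3),\qquad p\circ\Phi\in\mathcal H^s(S^\pm),\qquad w,\ a,\ g\in\mathcal H^{s-1/2}(\mathbb T^2).$$

*Proof.* Write $U\circ\Phi=W\circ\Phi+K\nabla\psi$ on $S^\pm$. Then (2) is equivalent to the Neumann problem
$$\int_{S^\pm}G\nabla\psi\cdot\nabla\varphi=-\int_{S^\pm}JK^{\mathsf T}(W\circ\Phi)\cdot\nabla\varphi\mp\mathbf e\int_\Sigma\theta\varphi\qquad\text{for all }\varphi\in H^1(S^\pm).$$
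Both sides vanish for constant $\varphi$, because $\theta$ has mean zero. So it suffices to test with $\int_\Sigma\varphi=0$. Lemma 4 gives a unique $\nabla\psi$, and it lies in $\mathcal H^s$. Thus $U\circ\Phi\in\mathcal H^s$. The claims for $\tilde U,B,w,a$ follow from Lemma 3.

Put $P=p\circ\Phi$. Equation (8) becomes the problem of Lemma 4 on $S^+\cup S^-$, with $\gamma=G/\rho$, $h=0$ and
$$Y=-JK^{\mathsf T}(M\circ\Phi)\in\mathcal H^{s-1},\qquad b=\operatorname{div}(\theta[u'])\in\mathcal H^{s-3/2}.$$
Again both sides vanish on constants. Hence $P$ exists, is unique, and lies in $\mathcal H^s(S^\pm)$.

By (7) and (8), $\partial_3P=0$ on the walls and $\Delta p=-\rho Q$ in each phase. Therefore
$$\operatorname{div}(G\nabla P)=-\rho J\,(Q\circ\Phi)\in\mathcal H^{s-1}.$$
By (10), $g=-(\partial_3P^++\partial_3P^-)|_\Sigma$. Lemma 5 gives $g\in\mathcal H^{s-1/2}$. ∎

## 4. The reduced system

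Let $\Pi$ subtract the mean over $\mathbb T^2$. We solve the following system for a path of states $Z(t)\in\mathcal O$:
$$\partial_tf=\theta,\qquad\Pi(\Box f-g)=0\ \text{ on }\mathbb T^2,\qquad\partial_tW+A^k\partial_kW=B\ \text{ on }\mathbb T^3. \tag{14}$$
The initial state is $Z_{\rm in}=(f_{\rm in},\theta_{\rm in},\tilde U_{\rm in})$, where $\tilde U_{\rm in}$ is the extension of $U_{\rm in}$ defined in Section 3.5. By (2), $\theta_{\rm in}$ lies in $H^{s-1/2}$ and has mean zero. The field attached to $Z_{\rm in}$ is $U_{\rm in}$.

We first treat (14) as a linear system with prescribed coefficients and sources.

**Lemma 7.** *Let $A^k\in L^\infty_tH^s$ be symmetric. Let $w,a\in L^\infty_tH^{s-1/2}$, with $\partial_tw,\partial_ta\in L^\infty_{t,x}$ and $a=a^{\mathsf T}\ge c_0I$. Let $r\in\{s-1,s\}$, $g\in L^\infty_tH^{r-1/2}$ and $B\in L^\infty_tH^r$. For each initial value in $X^r$, the linear system (14) has a unique solution in $L^\infty_tX^r$, and*
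$$\|Z(t)\|_{X^r}\le C_0e^{Ct}\Big(\|Z(0)\|_{X^r}+\int_0^t\big(\|g\|_{r-1/2}+\|B\|_r\big)\Big).$$
*Here $C_0\ge1$ depends only on $c_0$ and $\sup(|w|+|a|)$. The constant $C$ depends also on the stated norms of the coefficients.*

*Proof.* First let the coefficients, sources and data be smooth. Apply $\langle D\rangle^r$ to the equation for $W$. The symmetry of $A^k$ and (6) give
$$\tfrac d{dt}\|W\|_r^2\le C\|W\|_r^2+2\|W\|_r\|B\|_r.$$

Next let $h$ solve $\Box h=g$ with the initial data of $f$. Put $z=\langle D\rangle^{r-1/2}h$ and $D_t=\partial_t+w\cdot\nabla$. The energy
$$\mathcal E=\int_{\mathbb T^2}|D_tz|^2+a\nabla z\cdot\nabla z+z^2$$
is equivalent to $\|h\|_{r+1/2}^2+\|h_t\|^2_{r-1/2}$, with constants depending only on $c_0$ and $\sup(|w|+|a|)$. The operators $\Box$ and $D_t^2-\operatorname{div}(a\nabla\,\cdot\,)$ differ by a first-order operator with bounded coefficients. So (6) gives
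$$\|D_t^2z-\operatorname{div}(a\nabla z)\|_0\le\|g\|_{r-1/2}+C\mathcal E^{1/2}.$$
Pairing with $D_tz$ yields $\mathcal E'\le C\mathcal E+2\mathcal E^{1/2}\|g\|_{r-1/2}$. Gronwall's inequality gives the estimates for $W$ and $h$.

In general, mollify the coefficients, sources and data, and take weak limits. Uniqueness follows from the same energy estimates without the powers of $\langle D\rangle$. These are valid at the stated regularity because $r\ge2$.

Finally, $\Box$ acts as $\partial_t^2$ on functions of $t$ alone. So the solutions of $\Pi(\Box f-g)=0$ with the given data differ from $h$ by functions of $t$. Exactly one has $\int f_t=0$, namely $f=\Pi h+\int f(0)$, and it obeys the estimate. ∎

**Proposition 8.** *For some $T=T(s,m,\rho^\pm,c_0,M_0)>0$, the nonlinear system (14) has a solution on $[0,T]$ with $Z(0)=Z_{\rm in}$, bounded in $X^s$ and Lipschitz in $X^{s-1}$. It satisfies*
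$$\|f-f_*\|_{s-1/2}\le\delta/2,\qquad|f|\le1-c_0,\qquad a\ge c_0I. \tag{15}$$
*Any solution on $[0,T']\subset[0,T]$ with the same initial state, with values in $\mathcal O$ and bounded in $X^s$, coincides with it.*

*Proof.* Let $\mathcal K$ be the set of paths on $[0,T]$ with
$$Z(0)=Z_{\rm in},\qquad\|Z(t)\|_{X^s}\le R,\qquad\|Z(t)-Z(t')\|_{X^{s-1}}\le L|t-t'|.$$
It is complete in the norm of $C([0,T];X^{s-1})$.

Let $T$ be small in terms of $R$ and $L$. Then each $Z\in\mathcal K$ obeys the first two bounds of (15). By Proposition 6, $w$ and $a$ are Lipschitz in time with values in $H^{s-3/2}\subset L^\infty$, with constant $C_RL$. So for small $T$ we also have $a\ge c_0I$, and $\sup(|w|+|a|)$ exceeds its initial value by at most $1$. Thus Lemma 7 applies with $C_0$ independent of $R$ and $L$.

Let $\bar Z$ solve the linear system whose coefficients and sources are attached to $Z$, with $\bar Z(0)=Z_{\rm in}$. Then
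$$\|\bar Z(t)\|_{X^s}\le C_0e^{C_{R,L}T}\big(\|Z_{\rm in}\|_{X^s}+C_RT\big).$$
If this is at most $R$, the equations give $\|\partial_t\bar Z\|_{X^{s-1}}\le C'_R$, with $C'_R$ independent of $L$. Choose $R=2C_0(\|Z_{\rm in}\|_{X^s}+1)$, then $L=C'_R$, and then $T$ small. The map $Z\mapsto\bar Z$ now sends $\mathcal K$ to itself.

For two paths, $\bar Z_1-\bar Z_2$ solves the linear system with the coefficients of $Z_1$, zero data, and sources
$$g_1-g_2-(\Box_1-\Box_2)\bar f_2,\qquad B_1-B_2-(A_1^k-A_2^k)\partial_k\bar W_2 .$$
The operator $\Box_1-\Box_2$ contains no $\partial_t^2$, and $H^{s-3/2}(\mathbb T^2)$ and $H^{s-1}(\mathbb T^3)$ are algebras. By Proposition 6, the two sources are bounded in these spaces by $C\|Z_1-Z_2\|_{X^{s-1}}$. Lemma 7 with $r=s-1$ gives
$$\|(\bar Z_1-\bar Z_2)(t)\|_{X^{s-1}}\le C\int_0^t\|Z_1-Z_2\|_{X^{s-1}}. \tag{16}$$
For small $T$ the map is a contraction, and its fixed point solves (14).

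Of the second path, (16) used only that $Z_2(t)\in\mathcal O$ and that $Z_2$ and $\bar Z_2$ are bounded in $X^s$. So it also applies when $Z_1=\bar Z_1$ is the fixed point and $Z_2=\bar Z_2$ is another solution. Gronwall's inequality gives the last claim. ∎

The link between (14) and (1) is a single identity. Put $V=W-\tilde U$. By (13), the last equation of (14) says that $\mathcal DW-A^k\nabla V^k=-(I-\mathbb P)(A^k\nabla V^k)$, which is a gradient. Hence
$$\mathcal DU+\partial_tV+A^k(\partial_kV-\nabla V^k)\quad\text{is a gradient in }\Omega^\pm_{f(t)}. \tag{17}$$
The last term vanishes wherever $V$ is curl free.

## 5. Proof of Theorem 1: existence

Let $Z$ be given by Proposition 8, and let $U,p$ be attached to it. By Proposition 6, $\tilde U$ is bounded in $H^s$ and Lipschitz in time with values in $H^{s-1}$. Also $p\in L^\infty_tH^1(\Omega)$. So (2), (4) and (15) hold, and both parts of Lemma 2 apply. It remains to show that, for almost every $t$, the residual
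$$(\mathcal R_0,\dots,\mathcal R_m)=\mathcal DU+\rho^{-1}\nabla p\,\mathbf e$$
vanishes.

*The residual is a gradient in each phase.* By construction $V(t)$ is a gradient in $\Omega^\pm_{f(t)}$, so its circulation around each closed curve there is zero. Such a curve stays in the same phase at nearby times. Hence $\partial_tV$ also has zero circulations and is a gradient. Now apply (17).

*The residual is divergence free and tangent to $\partial\Omega_f^\pm$.* For $\mathcal R_1,\dots,\mathcal R_m$ this is Lemma 2(ii). Lemma 2(i) and (8) give
$$\int_\Omega\mathcal R_0\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1(\Omega).$$
So $\mathcal R_0^\pm$ is divergence free and tangent to the wall, and $[\mathcal R_0]\cdot N=0$. By Lemma 2(ii), the common normal component on the interface is
$$\rho^+\underline{\mathcal R}_0^+\cdot N+\rho^-\underline{\mathcal R}_0^-\cdot N=\Box f-g.$$
By (14) this is constant in $x'$. The divergence theorem in $\Omega_f^-$ shows that the constant is zero.

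A gradient that is divergence free and tangent to the boundary is $L^2$-orthogonal to itself. So the residual vanishes, and (1) holds. ∎

## 6. Proof of Theorem 1: uniqueness

Now let $(f,U,p)$ be any solution with the given data. We lift it to a solution of (14). By (4) and interpolation, $f$ is continuous in time with values in $H^{s-1/2}$. Let $[0,T']\subset[0,T]$ be the largest interval on which $\|f-f_*\|_{s-1/2}\le\delta$. We work on this interval.

*The equation for $f$.* Put $\theta=f_t=\underline u\cdot N$, and extend $U$ to $\tilde U$ as in Section 3.5. The states $(f,\theta,\tilde U)$ form a bounded subset of $\mathcal O$, and their attached field is $U$. By (8), their attached pressure is $p$, up to a function of $t$. Proposition 6 and Lemma 3(b) give $\nabla p^\pm\in L^\infty_tH^{s-1}$, so $\partial_tU^\pm\in L^\infty_tH^{s-1}$ by (1). Lemma 2(ii) therefore applies and gives $\Box f=g$.

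*The equation for $W$.* Keep $\tilde U$ fixed and solve the linear problem
$$\partial_tW+A^k\partial_kW=\mathbb P\big(A^k\nabla(W^k-\tilde U^k)\big),\qquad W(0)=\tilde U_{\rm in}.$$
By Lemma 3(c), the right side is a bounded affine function of $W\in H^s$. Picard iteration with Lemma 7 gives a solution $W\in L^\infty(0,T';H^s)$.

*$V=W-U$ is a gradient in each phase.* Identity (17) holds, and $\mathcal DU$ is a gradient by (1). So $\partial_tV+A^k(\partial_kV-\nabla V^k)$ is a gradient. Taking its curl and writing $\omega_{il}=\partial_iV^l-\partial_lV^i$, we get
$$\partial_t\omega_{il}+A^k\partial_k\omega_{il}=(\partial_lA^k)\,\omega_{ki}-(\partial_iA^k)\,\omega_{kl}.$$
Multiply by $\omega_{il}$ and integrate over $\Omega^\pm_{f(t)}$. By (7), there is no flux through the wall, and the flux through the interface cancels the term due to its motion. Hence
$$\frac d{dt}\int_{\Omega_f^\pm}|\omega|^2\le C\int_{\Omega_f^\pm}|\omega|^2.$$
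Since $V(0)=0$, we get $\omega=0$. It follows that $\partial_tV$ is a gradient, so the circulations of $V$ around the two coordinate circles in the wall remain zero. These circles generate the fundamental group of $\Omega_f^\pm$. Thus the curl-free field $V$ is a gradient.

The field attached to the state $(f,\theta,W)$ is therefore $U$, and $(f,\theta,W)$ solves (14). By Proposition 8, it equals the solution constructed there on $[0,T']$. The first bound in (15) and continuity force $T'=T$. The state determines $f$, $U$ and $\nabla p$, so the solution is unique. ∎

## 7. The one-phase problem

In the one-phase problem, (1) and (2) are posed only in $\Omega_f^-$, with $\rho^-=1$ and $\underline p=0$. Solutions are defined as before, with $p\in L^1_tH^1(\Omega^-_{f(t)})$.

**Theorem 9** (Li–Wang–Zhang [1]). *Let $s\ge3$ be an integer. Let $f_{\rm in}\in H^{s+1/2}(\mathbb T^2)$ and $U_{\rm in}\in H^s(\Omega^-_{f_{\rm in}})$ satisfy (2). Assume that $|f_{\rm in}|\le1-2c_0$ for some $c_0>0$, and that $F=(F_1,\dots,F_m)$ initially has rank $2$ on the interface. Then the one-phase problem has a unique solution on some interval $[0,T]$. On this interval $|f|\le1-c_0$, and $F$ has rank $2$ on the interface.*

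*Proof.* Set $\rho^+=0$ in (3) and (9), and delete all objects belonging to the upper phase. The $F_j$ are tangent to the graph, so $a=\sum_jF_j'\otimes F_j'$ is positive definite exactly when $F$ has rank $2$. By compactness, $a_{\rm in}\ge2c_1I$ for some $c_1>0$. Use $c_1$ in place of $c_0$ in the lower bounds for $a$.

In Lemma 2(i) and (8), take $p$ and $\varphi$ in $H^1(\Omega_f^-)$ with zero trace on the interface, and replace the right sides by $0$. Lemma 2(i) then holds because $\partial_tu$ is divergence free and tangent to the wall. By (7), equation (8) becomes $\int\nabla p\cdot\nabla\varphi=\int Q\varphi$. Lemma 4 directly gives $P=p\circ\Phi\in\mathcal H^{s+1}$. So $g=-\partial_3P|_\Sigma\in\mathcal H^{s-1/2}$, and Lemma 5 is not needed.

In Section 5, these test functions still show that $\mathcal R_0$ is divergence free and tangent to the wall. Its normal component on the interface is again $\Box f-g$. The rest of Sections 3–6 is unchanged. ∎
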